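\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\DG}{\mathcal{N}_{\Z}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\title[Winding of Nonintersecting Brownian Bridges]{Winding of Nonintersecting Brownian Bridges\\ on the Circle with Arbitrary Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generalized Hastings-McLeod functions describe $n$ nonintersecting Brownian bridges on the circle when a fixed number of them wind. We remove the restriction to bounded winding. For bridges leaving a common point, we prove that the total winding number is asymptotically a discrete Gaussian, uniformly in the drift, the duration, and the endpoints. For bridges that return to their starting point, we find its center and width in terms of elliptic functions, with error $\Oh(1/k)$ when $k\le n/2$ bridges wind. This proves the phase diagram conjectured by Buckingham and Liechty. It also shows that a fractional 't~Hooft flux removes the Douglas-Kazakov transition. The proofs treat the zeros of the generating function as the solution of an elliptic equation.
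\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
We study $n$ Brownian motions on $\R/2\pi\Z$, each with drift $\mu$ and variance $1/n$ per unit time. They start at $0$ and are conditioned to avoid each other and to occupy the points $2\pi\xi_1,\dots,2\pi\xi_n$ at time $T$, where $0\le\xi_1\le\dots\le\xi_n<1$. Coinciding points are understood as limits. The displacements add up to $2\pi(\xi_1+\dots+\xi_n+W)$ for a random integer $W$, the \textit{total winding number}. When $\mu=0$, the walkers are the eigenvalues of a Brownian bridge on $U(n)$, and $W$ counts the turns of its determinant.

The case $\xi=0$ has been studied by Riemann-Hilbert methods. In 2016, Liechty and Wang \cite{LW} showed that for $\mu=0$ the winding number tends to zero if $T\le\pi^2$ and to a discrete Gaussian if $T>\pi^2$. Buckingham and Liechty \cite{BL1} introduced the drift. For $T<\pi^2$ they proved that $W$ still tends to zero when $|\mu|$ is less than
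\begin{equation}\label{muc}
\mu_c(T):=\frac{\sqrt{\pi^2-T}}{T}-\frac1{2\pi}\log\frac{\pi+\sqrt{\pi^2-T}}{\pi-\sqrt{\pi^2-T}},
\end{equation}
and they described the first few windings beyond this value. We set $\mu_c(T):=0$ for $T\ge\pi^2$. In \cite{BL2} they found a scaling near $(T,\mu)=(\pi^2,0)$ in which a fixed number $k$ of walkers wind. It is governed by the generalized Hastings-McLeod solution $u_{\mathrm{HM}}^{(k+1/2)}$ of the Painlev\'e-II equation \cite{CKV}. In 2024, Schmidt and Buckingham \cite{SB} computed the large-$k$ asymptotics of these functions.

In all of these results the winding stays bounded as $n\to\infty$. On the basis of plots for small $n$, it was conjectured in \cite[Section 1.2]{BL1} that for $T<\pi^2$ the winding climbs from $0$ to $n$ across the \textit{transition region}
\begin{equation}\label{region}
\mu_c(T)<\mu<\frac{2\pi}T-\mu_c(T).
\end{equation}
That region, and nonzero drift for $T>\pi^2$, were left open. We determine the law of $W$ throughout \eqref{region} for every $T>0$. We also prove that the discrete Gaussian is universal with respect to the endpoints. This law is known to occur in other multiply connected settings, such as multi-cut matrix models \cite{BG} and dimers on Temperleyan cylinders \cite{CD}.

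We do not use a Riemann-Hilbert problem. The generating function of $W$ has only negative zeros, and their logarithms move with $1/T$ according to an attractive Calogero-Moser system. In the two variables ``time'' and ``label of the zero'' this system is elliptic. A two-dimensional Liouville argument then forces the logarithms to be locally equally spaced. When $\xi=0$, two exact identities determine the spacing.

Several ingredients have precedents. Real zeros are characteristic of total positivity on a cylinder \cite{LP,Py}, and our proof of this property uses the classical variation-diminishing property of the heat kernel \cite{MSW}. The Calogero-Moser motion of zeros of Kadomtsev-Petviashvili tau functions goes back to Krichever \cite{Kr}. Local equal spacing of zeros is derived from a first-order flow in \cite{RT}, and parabolic regularity is applied to eigenvalue gaps in \cite{EY}.

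\subsubsection{Notation}
We write $\Z':=\Z+\frac12$ and
\begin{equation}
L:=\frac{4\pi^2n}{T},\qquad h:=2\pi n\mu,\qquad K(z):=\frac1{4\cosh^2(z/2)},\qquad U(z):=\frac1{4\sinh^2(z/2)}.
\end{equation}
A dot denotes $\partial/\partial L$, and $\Delta$ is the Vandermonde product. For $m\in\R$ and $b>0$, the \textit{discrete Gaussian} $\DG(m,b)$ gives $w\in\Z$ a mass proportional to $e^{-b(w-m)^2/2}$. The total variation distance is $\TV$. The positive constants $c$, $C$, $\gamma$ may change from line to line.

\subsubsection{Outline of the Paper}
Section \ref{secG} expresses $W$ through the zeros of its generating function. Section \ref{secA} studies their motion and proves Theorem \ref{thmA}. Section \ref{secB} locates the zeros for $\xi=0$ and proves Theorem \ref{thmB}. Section \ref{secC} derives the remaining results. Two auxiliary propositions are proved in the appendices.

\subsection{Results}
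Our first theorem holds for all values of the parameters.

\begin{theorem}\label{thmA}
We have
\[
\lim_{n\to\infty}\ \sup_{T>0,\ \mu\in\R,\ \xi}\ \ \inf_{m\in\R,\ b>0}\ \TV\big(W,\DG(m,b)\big)=0.
\]
\end{theorem}

For $\xi=0$ we identify $m$ and $b$. Define, with sums over $m\in\Z$,
\begin{equation}\label{XY}
\begin{gathered}
X(a,b):=\sum K(bm-a),\qquad Y(a,b):=\sum mK(bm-a),\\
\Phi(a,b):=\frac12\sum\Big(\tanh\frac{a-bm}2+\sgn m\Big).
\end{gathered}
\end{equation}
As a function of $a$, $X$ is elliptic with periods $b$ and $2\pi i$.

\begin{theorem}\label{thmB}
Let $\xi=0$. For each $T>0$ and each $\mu$ satisfying \eqref{region}, the equations
\begin{equation}\label{param}
T=4\pi^2X(a,b),\qquad \mu T=2\pi\big(\Phi(a,b)-aX(a,b)+bY(a,b)\big)
\end{equation}
have a unique solution with $0<a<b$. The function $\omega(T,\mu):=Y(a,b)/X(a,b)$ is real-analytic and increases strictly from $0$ to $1$ as $\mu$ crosses \eqref{region}. For every $T_0>1$ there is a constant $C$ such that
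\begin{equation}\label{mainest}
\TV\big(W,\DG(n\omega,b)\big)\le\frac{C}{n\,\omega(1-\omega)}
\end{equation}
for all $n$, all $T\in[1/T_0,T_0]$, and all $\mu$ satisfying \eqref{region}.
\end{theorem}

The estimate is uniform up to the boundary of \eqref{region}, including the point $(\pi^2,0)$. It therefore covers every winding $k=n\omega$ for which $k$ and $n-k$ tend to infinity, however slowly. Extend $\omega$ to all drifts by setting $\omega=0$ for $|\mu|\le\mu_c(T)$ and $\omega(T,\mu+2\pi/T)=\omega(T,\mu)+1$. The next statement contains the conjecture of \cite{BL1}.

\begin{corollary}\label{corLLN}
Let $\xi=0$. For all $T>0$ and $\mu\in\R$, $W/n\to\omega(T,\mu)$ in mean square.
\end{corollary}

Near $(\pi^2,0)$ the elliptic functions degenerate to the cubic of \cite{SB}. For $\sigma\in\R$, let $t(\sigma)$ be the positive root of $t^3-\sigma t-2=0$. On the real line, \cite[Theorem 1.1]{SB} states that
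\[
(2k)^{-1/3}u^{(k+1/2)}_{\mathrm{HM}}\big(-2^{-1/3}k^{2/3}\sigma\big)\to t(\sigma)/2.
\]
This limit is the $\sigma$-derivative of $\log 4t+t^3/3$. The same function governs the bridges in the entire range $1\ll k\ll n$.

\begin{corollary}\label{corHM}
Let $\xi=0$, fix $\sigma\in\R$, and let $k\to\infty$ through integers with $k/n\to0$. Set $T=\pi^2(1-(k/4n)^{2/3}\sigma)$, and let $\mu$ be the drift for which $n\omega=k$. Then $\Prob(W=k)\to1$ and
\[
\frac{2\pi n\mu}{k}=\frac23\log\frac{4n}k+\log4t(\sigma)+\frac{t(\sigma)^3}3+o(1).
\]
\end{corollary}

Our last result concerns the heat kernel of $SU(n)$ at the central element $e^{2\pi iw/n}$,
\[
\mathcal Z_n(T,w):=\sum_R(\dim R)^2e^{2\pi iw|R|/n}e^{-TC_2(R)/2n}.
\]
Here $R$ runs over the irreducible representations, $|R|$ is the number of boxes, and the Casimir $C_2$ equals $n-1/n$ on the defining representation. This is the Yang-Mills partition function of a sphere of area $T$ with 't~Hooft flux $w$. For $U(n)$ without flux, the free energy $\mathcal F_0(T)$, the limit of $n^{-2}$ times the logarithm of the partition function, exists and has a third-order transition at $T=\pi^2$ \cite{DK,LM}. The function \eqref{muc} appears in that setting as an instanton action \cite{GM}.

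\begin{theorem}\label{thmYM}
Let $\mu(T,\cdot)$ be the inverse on $(0,1)$ of $\omega(T,\cdot)$. If $w/n\to\omega\in(0,1)$, then
\begin{equation}\label{YM}
\lim_{n\to\infty}\frac{\log\mathcal Z_n(T,w)}{n^2}=\mathcal F_0(T)+\frac{2\pi^2\omega^2}T-2\pi\int_0^\omega\mu(T,\omega')\,d\omega'.
\end{equation}
This limit is real-analytic in $T$ on all of $(0,\infty)$.
\end{theorem}

We do not compute $m$ and $b$ for general $\xi$, and our method requires a common starting point.

\section{The Generating Function}\label{secG}
Let $p$ be the time-$T$ transition density of one walker on $\R$. Suppose first that the $\xi_i$ are distinct and that the walkers start at $0\le\varphi_1<\dots<\varphi_n<2\pi$. By the Karlin-McGregor formula on the circle (see \cite[Section 2]{LW} and \cite[Section 1]{BL1}), the nonintersecting configurations with winding $w$ have weight
\[
(-1)^{(n-1)w}\sum_{k_1+\dots+k_n=w}\det\big[p(\varphi_l,2\pi(k_i+\xi_i))\big]_{i,l=1}^n .
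\]
Dividing by $\Delta(\varphi)$ and letting $\varphi\to0$ shows that $\Prob(W=w)=Z_we^{hw}/G(h)$, where
\[
Z_w:=\frac{(-1)^{(n-1)w}}{\Delta(\xi)}\sum_{k_1+\dots+k_n=w}\Delta(k+\xi)e^{-L|k+\xi|^2/2}\ge0,\qquad G(z):=\sum_{w\in\Z}Z_we^{wz}.
\]
The functions $f_\eta(z):=\sum_{k\in\Z}e^{-L(k+\eta)^2/2+(k+\eta)z}$ solve $\dot f+\frac12f''=0$, and
\begin{equation}\label{tau}
\tau(z):=\frac{\Wr(f_{\xi_1},\dots,f_{\xi_n})(z)}{\Delta(\xi)}=e^{z\sum\xi_i}\,G\big(z+i\pi(n-1)\big).
\end{equation}
These formulae extend continuously to coinciding $\xi_i$. In that case $\tau$ is a constant multiple of the Wronskian of $n$ functions of the form $\partial_\eta^mf_\eta$. They solve the same heat equation. They are linearly independent, since they form Jordan chains for the shift by $2\pi i$. Hence $\tau\not\equiv0$.

From $f_\eta(z+L)=e^{z+L/2}f_\eta(z)$ we get
\begin{equation}\label{quasi}
G(z+2\pi i)=G(z),\qquad G(z+L)=\text{const}\cdot e^{nz}G(z).
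\end{equation}
Thus $G$ has $n$ zeros modulo $L\Z+2\pi i\Z$. Also, adding $2\pi/T$ to $\mu$ shifts the law of $W$ by $n$.

\begin{proposition}\label{propLY}
All zeros of $G$ are simple and satisfy $\Imag z\in\pi+2\pi\Z$.
\end{proposition}

For distinct $\xi_i$ this is proved in Appendix \ref{appA}. The general case is obtained in the proof of Proposition \ref{propgap}.

List the real parts of the zeros in increasing order as $\lambda_j$, $j\in\Z'$, so that $\lambda_{j+n}=\lambda_j+L$. The product $\prod_{j>0}(1+e^{z-\lambda_j})\prod_{j<0}(1+e^{\lambda_j-z})$ has the same zeros as $G$ and also satisfies \eqref{quasi}. The logarithmic derivative of their quotient is entire and doubly periodic, so the quotient is $\text{const}\cdot e^{mz}$ with $m\in\Z$. A unique shift of the labels makes $m=0$. Then for every $w\in\Z$ there is a real number $F_w$ with
\begin{equation}\label{product}
G(z)=e^{F_w+wz}\prod_{j>w}(1+e^{z-\lambda_j})\prod_{j<w}(1+e^{\lambda_j-z}),\qquad F_w-F_{w+1}=\lambda_{w+1/2}.
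\end{equation}
The $\lambda_j$ and $F_w$ are analytic in $L$ and do not depend on $\mu$. By \eqref{product} with $w=0$,
\begin{equation}\label{bern}
W\overset{d}{=}\sum_{j>0}I_j-\sum_{j<0}(1-I_j),\qquad \Prob(I_j=1)=\frac1{1+e^{\lambda_j-h}},
\end{equation}
where the $I_j\in\{0,1\}$ are independent. By Jacobi's triple product, $\DG(m,b)$ has the same representation with $b(j-m)$ in place of $\lambda_j-h$. Therefore
\begin{equation}\label{TVbound}
\TV\big(W,\DG(m,b)\big)\le\sum_{j\in\Z'}\left|\frac1{1+e^{\lambda_j-h}}-\frac1{1+e^{b(j-m)}}\right|.
\end{equation}

\section{Analysis for Arbitrary Endpoints}\label{secA}
In view of \eqref{TVbound}, we need to show that the \textit{gaps} $b_i:=\lambda_{i+1/2}-\lambda_{i-1/2}$, $i\in\Z$, vary slowly with $i$. We do this by letting $L$ vary while $n$ and $\xi$ are held fixed.

\subsection{The Motion of the Zeros}
For $\Real z>0$ we have $U(z)=\sum_{m\ge1}me^{-mz}$. In particular, $U''$ is positive and decreasing on $(0,\infty)$.

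\begin{proposition}\label{propCM}
For every $\xi$ for which Proposition \ref{propLY} holds,
\begin{equation}\label{CM}
\ddot F_w=\sum_{j<w<k}U'(\lambda_k-\lambda_j),\qquad \ddot\lambda_j=\sum_{k\ne j}U'(\lambda_j-\lambda_k).
\end{equation}
\end{proposition}

\begin{proof}
Write $\tau=\Wr(f_1,\dots,f_n)$ with solutions $f_i$ of the heat equation above. Put $V:=(\log\tau)''$ and $f:=e^{\zeta z-\zeta^2L/2}$. By the Darboux-Crum formula \cite{Ma}, the function $\psi:=\Wr(f_1,\dots,f_n,f)/\tau$ solves $\dot\psi+\frac12\psi''+V\psi=0$. Expansion along the last column gives
\[
\frac{\psi}{\zeta^nf}=1-\frac{\tau'}{\tau}\zeta^{-1}+\frac{\frac12\tau''+\dot\tau}{\tau}\zeta^{-2}+\dots=:\exp\Big(\sum_{m\ge1}v_m\zeta^{-m}\Big).
\]
The $v_m$ are $2\pi i$-periodic in $z$, with $v_1'=-V$ and $v_2=\frac12V+\dot\tau/\tau$. At order $\zeta^{-2}$, the equation for $\psi$ reads
\[
\dot v_2+v_3'+\tfrac12v_2''+\tfrac12V^2=0.
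\]
Average this over a vertical period with $\lambda_{w-1/2}<\Real z<\lambda_{w+1/2}$. The $z$-derivatives of periodic functions drop out, and the mean of $\dot\tau/\tau$ is $\dot F_w$ by \eqref{product}. On this segment,
\[
V(z+i\pi n)=-\sum_{m\ge1}m\Big(\sum_{j<w}e^{-m(z-\lambda_j)}+\sum_{k>w}e^{-m(\lambda_k-z)}\Big).
\]
So the mean of $\frac12V^2$ is $\sum_{j<w<k}\sum_mm^2e^{-m(\lambda_k-\lambda_j)}$. This is the first identity, and the second follows by taking differences in $w$.
\end{proof}

If $\lambda$ and $\nu$ are two increasing solutions of \eqref{CM}, then $u=\lambda-\nu$ satisfies
\begin{equation}\label{lin}
\ddot u_j+\sum_{k\ne j}c_{jk}(u_k-u_j)=0,\qquad c_{jk}:=\int_0^1U''\big(\theta(\lambda_j-\lambda_k)+(1-\theta)(\nu_j-\nu_k)\big)d\theta.
\end{equation}
The coefficients $c_{jk}$ are positive and symmetric. Shifting the labels preserves \eqref{CM}, so the gaps satisfy an equation of this form. For them, $c_{i,i+1}$ is the mean of $U''$ between $b_i$ and $b_{i+1}$.

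This coefficient is small when a gap is large, so we truncate. Given $M>0$, put $u_i:=(M-b_i)_+$. Let $\hat c_{ik}:=\max(c_{ik},U''(M))$ if $|i-k|=1$ and $\hat c_{ik}:=c_{ik}$ otherwise. Wherever $u_i>0$,
\begin{equation}\label{trunc}
\ddot u_i=\sum_{k\neq i}c_{ik}(b_k-b_i)\qquad\text{and}\qquad c_{ik}(b_k-b_i)\ge\hat c_{ik}(u_i-u_k).
\end{equation}
Indeed, equality holds if $b_k\le M$. If $b_k>M$, then $b_k-b_i\ge u_i$, and for neighbors we also have $c_{ik}(b_k-b_i)=\int_{b_i}^{b_k}U''\ge U''(M)u_i$.

\subsection{An Energy Inequality}
Let each $u_i(s)$ be a $C^2$ function or the positive part of one, and let $c_{ik}(s)=c_{ki}(s)\ge0$. Suppose that
\begin{equation}\label{sub}
u_i\Big(\partial_s^2u_i+\sum_kc_{ik}(u_k-u_i)\Big)\ge-\epsilon\qquad\text{wherever }u_i\ne0
\end{equation}
on the support of a compactly supported Lipschitz function $\chi_i(s)$. Define
\[
\mathcal E(v):=\int\Big(\sum_i(\partial_sv_i)^2+\sum_{i<k}c_{ik}(v_i-v_k)^2\Big)ds.
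\]
Multiply \eqref{sub} by $\chi_i^2$, sum, and integrate by parts. The identity
\[
(u_i-u_k)(\chi_i^2u_i-\chi_k^2u_k)=(\chi_iu_i-\chi_ku_k)^2-u_iu_k(\chi_i-\chi_k)^2
\]
and its counterpart for $\partial_s$ give Caccioppoli's inequality
\begin{equation}\label{cacc}
\mathcal E(\chi u)\le\|u\|_\infty^2\,\mathcal E(\chi)+\epsilon\int\sum_i\chi_i^2\,ds.
\end{equation}
It also holds for data that are periodic in the index, with sums over one period.

\begin{lemma}\label{lemosc}
Let $R\ge4$. For $|s|\le R$ and $|i|,|k|\le2R$, assume that $|u_i|\le A$, $c_{ik}\le A|i-k|^{-4}$, and $c_{i,i+1}\ge1/A$. Assume that $c_{ik}=0$ for $|i-k|>R$, and that \eqref{sub} holds with $\epsilon=R^{-3}$ for $|s|,|i|\le R$. Then $|u_1(0)-u_0(0)|\le C(A)/\sqrt{\log R}$.
\end{lemma}

\begin{proof}
Take $\chi=\min\big(1,(2-2\log\rho/\log R)_+\big)$ with $\rho=\max(|s|,|i|)$. Since $\sum_i(\chi_{i+m}-\chi_i)^2\le m^2\sum_i(\chi_{i+1}-\chi_i)^2$, we have $\mathcal E(\chi)\le C/\log R$. By \eqref{cacc}, the function $v=u_1-u_0$ satisfies $\int_{-1}^1(v^2+(\partial_sv)^2)\,ds\le C/\log R$. This bounds $v(0)$.
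\end{proof}

\subsection{Bounding the Gaps}
We use the following fact. A minimum of finitely many $C^2$ functions is concave if each function has nonpositive second derivative wherever it attains the minimum. Otherwise a strictly convex parabola would touch the minimum from below.

\begin{proposition}\label{propgap}
There is an absolute constant $c>0$ such that $b_i\ge c\min(1,L/n)$ for all $n$, $L$, $\xi$, and $i$. If $L/n\le c$, then also $b_i\le4L/n$.
\end{proposition}

\begin{proof}
First let the $\xi_i$ be distinct. The gaps are $n$-periodic with mean $L/n$. By \eqref{lin}, $g(L):=\min_ib_i$ is concave on $(0,\infty)$ and $\max_ib_i$ is convex. Both lie in $(0,L]$, so both are nondecreasing. Moreover, $g(2L)\le2g(L)$.

Fix $L$ and write $g=g(L)$. We may assume $g\le1$. Apply \eqref{trunc} with $M=4g$ at the times $L'\in[L,2L]$, where $\max_iu_i\ge M/2$. In the variable $s=L'/g^2$ this interval has length $\ell=L/g^2$. The coefficients become $g^4\hat c_{ik}\le C|i-k|^{-4}$, and $g^4\hat c_{i,i+1}\ge g^4U''(4g)\ge c$.

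Use the periodic form of \eqref{cacc} with $\epsilon=0$. Let $\chi$ depend only on $s$ and equal $1$ on the middle third of the interval, with $\mathcal E(\chi)\le Cn/\ell$. At some time we then have $\sum_{i=1}^n(u_{i+1}-u_i)^2\le CM^2n/\ell^2$, and therefore
\[
\max_iu_i-\min_iu_i\le C_1Mn/\ell .
\]
If $C_1n/\ell\ge\frac12$, then $g^2\ge L/(2C_1n)$. Otherwise all $u_i$ are positive at that time. By monotonicity all gaps at time $L$ are then less than $4g$, so $g\ge L/4n$. This proves the lower bound. Since $g\le L/n$, the first alternative is impossible for small $L/n$, which proves the upper bound.

The bounds are uniform in $\xi$. By Hurwitz's theorem they persist, together with Proposition \ref{propLY}, when endpoints coincide.
\end{proof}

\subsection{Local Spacing of the Zeros}

\begin{proposition}\label{proprigid}
Consider a sequence of data $(n,\xi,L,w,H)$ with $w\in\Z$ and $H\ge\gamma$, where $\gamma>0$ is fixed. Suppose that for each $R$ the following eventually holds: whenever $|L'-L|\le Re^{H/2}$, we have $L'>0$, all gaps at time $L'$ are at least $\gamma$, and $b_i(L')\ge H$ for $|i-w|\le R$. If $b_w(L)-H$ is bounded, then $b_{w+i}(L)-b_w(L)\to0$ for every fixed $i$.
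\end{proposition}

\begin{proof}
Use \eqref{trunc} with $M=H+M_0$, where $M_0>1+\sup(b_w(L)-H)$, and put $s=e^{-H/2}(L'-L)$. For bounded $s$ and $i-w$, each distance entering $c_{ik}$ is at least $H+\gamma(|i-k|-1)$. Hence
\[
e^H\hat c_{ik}\le Ce^{-\gamma|i-k|},\qquad e^H|c_{ik}(b_k-b_i)|\le Ce^{-\gamma|i-k|},\qquad e^H\hat c_{i,i+1}\ge e^{-M_0}.
\]
The middle bound holds because $c_{ik}(b_k-b_i)$ is a difference of two values of $U'$. Also $0\le u_i\le M_0$ in this range. Dropping the terms with $|k-i|>R$ costs $\Oh(e^{-\gamma R})$, so Lemma \ref{lemosc} applies for every large $R$. Thus $u_{i+1}-u_i\to0$ at time $L$ for each fixed $i-w$. Since $u_w\ge1$, the claim follows.
\end{proof}

If $n\to\infty$ with $T$ bounded, Proposition \ref{propgap} allows the choice $H=\gamma$. Consequently,
\begin{equation}\label{dich}
\text{if $b_w$ stays bounded, then $b_{w+i}-b_w\to0$ for every fixed $i$.}
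\end{equation}

\begin{proof}[Proof of Theorem \ref{thmA}]
It suffices to show that every sequence of parameters with $n\to\infty$ has a subsequence along which the distance tends to zero.

If $T\to\infty$, all gaps tend to zero uniformly by Proposition \ref{propgap}. So the variance $v=\sum_jK(\lambda_j-h)$ of $W$ tends to infinity. A sum of independent Bernoulli variables with mean $m$ and variance $v$ satisfies
\[
\Prob(W=w)=(2\pi v)^{-1/2}e^{-(w-m)^2/2v}+\Oh(1/v)
\]
uniformly; see \cite{Pi}. With Chebyshev's inequality this gives $\TV(W,\DG(m,1/v))\to0$.

Now let $T$ be bounded, so that all gaps exceed some $\gamma>0$. Let $\lambda_j$ be a zero nearest to $h$. By \eqref{dich}, we may assume that the gaps at any fixed distance from $j$ all have the same limit in $(0,\infty]$. If this limit is finite, call it $b$. If it is infinite, put $b:=2|\lambda_j-h|+n$. In both cases define $m$ by $b(j-m)=\lambda_j-h$. Each term of \eqref{TVbound} at a fixed distance $d$ from $j$ tends to zero and is at most $Ce^{-\gamma d}$. Hence the sum tends to zero.
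\end{proof}

\section{Analysis for Returning Bridges}\label{secB}
From now on $\xi=0$. We will show that $\lambda_j$ is close to $L\Lambda(n/L,j/L)$ for an explicit function $\Lambda$.

\subsection{The \texorpdfstring{$\Lambda$}{Lambda}-function}
Put $q:=e^{-b}$ and $r:=(a^2+q)^{1/2}$. The series $X$ and $Y$ are real-analytic in $(a,q)\in\R\times[0,1)$. They are respectively even and odd in $a$, and
\begin{equation}\label{smallq}
X=K(a)+2q\cosh a+\Oh(q^2),\qquad Y=2q\sinh a\,(1+\Oh(q)).
\end{equation}
The following facts are proved in Appendix \ref{appB}.

\begin{proposition}\label{propmap}
The map $(a,b)\mapsto(x,y)=(X,Y)$ has positive Jacobian for all $a\in\R$ and $b>0$. It is a diffeomorphism from $\{0<a<b\}$ onto $\{0<y<x\}$.

Fix $0<x_0<x_1$. On the set $x_0\le x\le x_1$, $0<y\le\frac45x$, the pair $(a,q)$ stays in a compact subset of $[0,\infty)\times[0,1)$, and $y\le Crq$. On this set the matrix
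\[
\boldsymbol J:=\begin{bmatrix}X_a/r&X_b/r^2\\ Y_a/q&Y_b/(rq)\end{bmatrix}
\]
and its inverse are bounded, and
\begin{equation}\label{deriv}
r^{-1}|\partial_x^i\partial_y^la|+|\partial_x^i\partial_y^lb|\le Cr^{-2i}(rq)^{-l},\qquad1\le i+l\le2.
\end{equation}
\end{proposition}

For $0<y<x$, define $\Lambda(x,y):=\Phi(a,b)-ax+by$. We have $\Phi_a=X$ and $\Phi_b=-Y$. The substitution $a\mapsto b-a$ sends $(X,Y,\Phi)$ to $(X,X-Y,1-\Phi)$. It follows that
\begin{equation}\label{Lam}
\Lambda_x=-a,\qquad\Lambda_y=b,\qquad\Lambda(x,x-y)=1-\Lambda(x,y).
\end{equation}

Let $y\downarrow0$ with $x=T/4\pi^2$ fixed. Every limit point of $(a,q)$ has $aq=0$, and $by\to0$. If $x\ge\frac14$, then $a\to0$ and $\Lambda\to0$. If $x<\frac14$, then $q\to0$ and $K(a)\to x$, so $\Lambda\to\frac12\tanh\frac a2-ax$ with $\tanh\frac a2=\sqrt{1-4x}$. In both cases
\begin{equation}\label{edge}
\Lambda(x,0+)=\frac{T\mu_c(T)}{2\pi}.
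\end{equation}

\subsection{Adding One Walker}
Let $\phi(z):=\sum_ke^{-(z-Lk)^2/2L}$ and $D_n:=\det[\phi^{(i+l)}]_{i,l=0}^{n-1}$. Since $f_\eta(z)=e^{z^2/2L}\phi(z-L\eta)$,
\begin{equation}\label{hankel}
\tau(z)=c_nL^{n(n-1)/2}e^{nz^2/2L}D_n(z),
\end{equation}
where $c_n$ denotes a nonzero constant depending only on $n$. So $G$ is even and $\lambda_{-j}=-\lambda_j$. Let $\nu_j$ be the zeros for $n+1$ walkers at the same value of $L$, and put $a_j:=\lambda_j-\nu_j$.

\begin{lemma}\label{leminter}
For $0<j<n$ we have $\nu_j\le\lambda_j\le\nu_{j+1}$.
\end{lemma}

\begin{proof}
Let $\mathfrak m(L):=\min(0,\min_{j>0}a_j)$. Only $0<j<n$ matter here, since $a_{j+n}=\lambda_j-\nu_{j-1}>a_j$. For $j>0$, equation \eqref{lin} and the oddness of $a$ give
\[
\ddot a_j=\sum_{k>0,\,k\ne j}(c_{jk}-c_{j,-k})(a_j-a_k)+2a_j\sum_{k>0}c_{j,-k}.
\]
Here $c_{jk}\ge c_{j,-k}$, because $U''$ is even and decreasing on $(0,\infty)$. So $\ddot a_j\le0$ wherever $a_j=\mathfrak m$, and $\mathfrak m$ is concave. Clearly $|\mathfrak m(L)|\le L$.

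Let $L\to\infty$ with $|\Real z|\le(\frac12-\varepsilon)L$ and $\Imag z$ bounded. The term $k=0$ dominates $\phi$, and $e^{nz^2/2L}D_n=c_nL^{-n(n-1)/2}+\Oh(e^{-\varepsilon L})\ne0$. Thus $\lambda_j/L$ and $\nu_j/L$ tend to $\frac12$ for $0<j<n$, and $\mathfrak m(L)=o(L)$. A concave function with this property is nondecreasing. Since $\mathfrak m(0+)=0$, we get $a_j\ge0$ for $j>0$. Finally, $\nu_{j+1}-\lambda_j=a_{n-j}$.
\end{proof}

Jacobi's determinant identity gives $D_{n+1}D_{n-1}=D_n^2(\log D_n)''$. By Proposition \ref{propLY}, the zeros of $D_n$ and those of $D_{n+1}$ lie on different horizontal lines. Hence $(\log D_n)''$ vanishes at the zeros of $D_{n+1}$, and $(\log D_{n+1})''$ vanishes at the zeros of $D_n$. By \eqref{tau}, \eqref{product}, and \eqref{hankel}, this means that for every $j$
\begin{equation}\label{rows}
\sum_kK(\lambda_k-\nu_j)=\frac nL,\qquad\sum_kK(\nu_k-\lambda_j)=\frac{n+1}L.
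\end{equation}

Let $B_i$ be the average of the $i$th gaps of $\lambda$ and $\nu$. Let $B_{jk}$ be the sum of the $B_i$ with $i$ between $j$ and $k$, and put $a_{jk}:=\frac12(a_j+a_k)$. For $j<k$ we have $\nu_k-\lambda_j=B_{jk}-a_{jk}$ and $\lambda_k-\nu_j=B_{jk}+a_{jk}$. For $j\in\Z'$ and $w\in\Z$ we obtain
\begin{align}
\mathcal X_j&:=K(a_j)+\frac12\sum_{k\ne j}\big[K(B_{jk}-a_{jk})+K(B_{jk}+a_{jk})\big]=\frac{n+\frac12}L,\label{calX}\\
\mathcal Y_w&:=\sum_{j<w<k}\big[K(B_{jk}-a_{jk})-K(B_{jk}+a_{jk})\big]=\frac wL.\label{calY}
\end{align}
Indeed, \eqref{calX} is the average of the two identities \eqref{rows}. Their difference is $\mathcal Y_{j+1/2}-\mathcal Y_{j-1/2}=1/L$, and $\mathcal Y_0=0$ by oddness.

For constant sequences $a_j=a$ and $B_i=b$, the sums $\mathcal X_j$ and $\mathcal Y_w$ are exactly $X(a,b)$ and $Y(a,b)$. This suggests the approximations
\[
\tilde a_j:=a(x,j/L),\qquad\tilde B_i:=b(x,i/L),\qquad\text{where }x:=(n+\tfrac12)/L.
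\]
With $y:=w/L$, and with $q$ and $r$ evaluated at $(x,y)$, we measure the error by
\[
E(L,w):=|B_w-\tilde B_w|+r^{-1}|a_{w+1/2}-\tilde a_{w+1/2}|.
\]
In the rest of this section $x$ ranges over an arbitrary fixed compact subset of $(0,\infty)$. All gaps are then at least $\gamma$, so the sums \eqref{rows}--\eqref{calY} converge geometrically.

\subsection{The Leading-Order Approximation}

\begin{proposition}\label{proplead}
As $w\to\infty$, $E(L,w)\to0$ uniformly for $w\le3n/4$.
\end{proposition}

\begin{proof}
Take a sequence with $w\to\infty$. We pass to subsequences freely and assume $(x,y)\to(x_*,y_*)$. The indices $i$ and $j$ are always at a fixed distance from $w$. By \eqref{dich} and Lemma \ref{leminter}, either the gaps of both $\lambda$ and $\nu$ near $w$ stay bounded, or they all tend to infinity.

\textit{Bounded gaps.} By \eqref{dich} and interlacing, all these gaps have a common limit $b_*$, and the $a_j$ have a common limit $a_*\in[0,b_*]$. Equations \eqref{calX} and \eqref{calY} give $(X,Y)(a_*,b_*)=(x_*,y_*)$. Since $y_*<x_*$, we have $a_*<b_*$. The map $(X,Y)$ is invertible near $(a_*,b_*)$. Its local inverse agrees with $(a,b)(x,y)$ for $y>0$, even if $a_*=0$, because $Y$ has the sign of $a$. So $E\to0$. Note that in this case $y_*>0$ or $x_*>\frac14$.

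\textit{Unbounded gaps.} By interlacing, the first identity in \eqref{rows} and the identity \eqref{calY} reduce to
\[
K(a_j)+K(\nu_j-\lambda_{j-1})\to x_*,\qquad K(\nu_j-\lambda_{j-1})\to y_*.
\]
So $a_j\to a_*\in[0,\infty)$, where $K(a_*)=x_*-y_*$. Then $\nu_j-\lambda_{j-1}\to\infty$, so $y_*=0$ and $x_*\le\frac14$. Put $q_i:=e^{-B_i}$ and $\bar a_i:=\frac12(a_{i-1/2}+a_{i+1/2})$. Now \eqref{calX} and \eqref{calY} give
\begin{align}
K(a_j)+(\cosh a_*+o(1))(q_{j-1/2}+q_{j+1/2})&=x,\label{one}\\
q_i\big[(2+o(1))\sinh\bar a_i+\Oh(q_{i-1}+q_{i+1})\big]&=(1+o(1))y.\label{two}
\end{align}
Since $X(0,b)>\frac14$, we also have $q\to0$. By \eqref{smallq}, the constant sequences with values $\tilde a_{w+1/2}$ and $q$ satisfy the same relations. If $a_*>0$, then $\tilde a_{w+1/2}\to a_*$ and $q_w\sim y/(2\sinh a_*)\sim q$. Hence $E\to0$.

\textit{The critical point.} It remains to treat $a_*=0$, where $x_*=\frac14$. Put $\delta:=(|x-\frac14|+y^{2/3})^{1/2}$, and use $K(a_j)=\frac14-(1+o(1))a_j^2/16$. Suppose $q_i\ge2\delta^2$. Then \eqref{one} gives $a_{i\pm1/2}\ge2(q_i+q_{i\pm1})^{1/2}$. The $\Oh$-term in \eqref{two} is then negligible, and $y\ge3q_i^{3/2}>\delta^3$, which is false. So eventually $q_i\le2\delta^2$, and $a_j\le C\delta$ by \eqref{one}.

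Let $\hat q_i$, $\hat a_j$, $\hat x$, $\hat y$ be the limits of $q_i/\delta^2$, $a_j/\delta$, $(x-\frac14)/\delta^2$, $y/\delta^3$, with indices now measured from $w$. The sequences $\hat q$ and $\hat a$ are bounded and nonnegative, and
\begin{equation}\label{dP}
\hat q_{j-1/2}+\hat q_{j+1/2}=\hat x+\frac{\hat a_j^2}{16},\qquad\hat q_i(\hat a_{i-1/2}+\hat a_{i+1/2})=\hat y,\qquad|\hat x|+\hat y^{2/3}=1.
\end{equation}
This system has exactly one constant nonnegative solution. It is the limit of $(q/\delta^2,\tilde a_{w+1/2}/\delta)$, and in particular $r\asymp\delta$. There are three possibilities.

If $\hat y>0$, let $\overline a$ and $\underline a$ be the supremum and infimum of $\hat a$. Eliminate $\hat q$, and evaluate \eqref{dP} at indices approaching each extreme. This gives
\[
\hat x+\frac{\overline a^2}{16}\le\frac{2\hat y}{\overline a+\underline a}\le\hat x+\frac{\underline a^2}{16}.
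\]
So the solution is constant with $\hat q>0$, and $E\to0$.

If $(\hat x,\hat y)=(-1,0)$, then $\hat a_j\ge4$. So $\hat q_i=0$ and $\hat a_j=4$. Equation \eqref{two} gives $q_w\sim y/8\delta\sim q$, and $E\to0$.

If $(\hat x,\hat y)=(1,0)$, then one of $\hat q_{j\pm1/2}$ is positive. So $\hat a_j=0$ and $\hat q_i+\hat q_{i+1}=1$. This conclusion also holds at any times $L'=L+\Oh(1/\delta)$. Indeed, $L\delta^3\ge w$, so such a change moves $x$ by $o(\delta^2)$ and multiplies $y$ by $1+o(1)$. Therefore Proposition \ref{proprigid} applies with $e^{-H}=2\delta^2$, at an index where $\hat q_i\ge\frac12$. It gives $\hat q_i=\frac12$ for all $i$, and again $E\to0$.
\end{proof}

\subsection{Error Analysis}
To locate the zeros we must add up the gaps, so we need a summable error.

\begin{proposition}\label{properr}
There are constants $C$ and $w_0$ such that $E(L,w)\le C/w^2$ for $w_0\le w\le2n/3$.
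\end{proposition}

\begin{proof}
Otherwise there is a sequence with $w\to\infty$ and $w^2E(L,w)\to\infty$.

\textit{Step 1: normalizing the error.} Put $s:=\sqrt q\,(L'-L)$. Since $y\le Crq$ and $\sqrt q\le r$, we have $1/L\le Crq/w$ and $1/(L\sqrt q)\le Cr^2/w$. Consider the box $Q:=\{|s|\le\sqrt w,\ |i-w|\le\sqrt w\}$. By \eqref{deriv},
\begin{equation}\label{smooth}
\text{on $Q$, the derivatives of $\tilde a/r$ and $\tilde B$ of order $m=1,2$ in $(s,i)$ are $\Oh(w^{-m})$.}
\end{equation}
In particular, $L$, $w$, $q$, and $r$ change by factors $1+\Oh(w^{-1/2})$ across $Q$.

If $E$ exceeds twice its central value somewhere in $Q$, move the center to that point and repeat. Since $E\le1$ by Proposition \ref{proplead}, this stops after $\Oh(\log w)$ moves. So we may assume that $\epsilon:=E(L,w)$ satisfies
\[
\epsilon\to0,\qquad w^2\epsilon\to\infty,\qquad E\le2\epsilon\ \text{ on }Q.
\]
From now on $b$, $q$, and $r$ denote the values at the center. The quantities
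\[
\alpha_j:=\frac{a_j-\tilde a_j}{r\epsilon},\qquad\beta_i:=\frac{B_i-\tilde B_i}\epsilon
\]
are bounded on $Q$, and $|\alpha_{w+1/2}|+|\beta_w|=1$ at $s=0$.

We will use \eqref{lin}, \eqref{calX}, and \eqref{calY} only at a bounded distance from the center. In each we discard the terms that reach farther than $\sqrt w/2$. The distance in such a term contains two gaps of size $b+o(1)$, and all gaps are at least $\gamma$. So the discarded terms total $\Oh(q^2e^{-c\sqrt w})=o(rq\epsilon)$, which is negligible below.

\textit{Step 2: the error is locally constant.} Both $a_j/r$ and $b_i=B_i+\frac12(a_{i+1/2}-a_{i-1/2})$ solve equations of the form \eqref{lin}. In the variable $s$ the coefficients are $c_{ik}/q$. For bounded $s$, the gaps of $\lambda$ and $\nu$ at distance $d$ from $w$ equal $b+\Oh(\epsilon+(1+d)/w)$. For bounded $i-w$ this gives
\begin{equation}\label{coef}
c_{ik}/q=U''(|i-k|b)/q+\Oh\big((\epsilon+w^{-1})e^{-\gamma|i-k|}\big).
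\end{equation}
The main term is $\Oh(e^{-\gamma|i-k|})$, is at least $1$ for neighbors, and is even in $k-i$.

Apply the two operators to $\tilde a_j/r$ and to $\tilde b_i:=\tilde B_i+\frac12(\tilde a_{i+1/2}-\tilde a_{i-1/2})$, respectively. The main term annihilates linear functions. By \eqref{smooth} and \eqref{coef}, the results are $\Oh(w^{-2}+\epsilon/w)=o(\epsilon)$. Hence the bounded functions $\alpha_j$ and $(b_i-\tilde b_i)/\epsilon$ solve their equations up to $o(1)$. Cutting off the interaction at a fixed distance $R$ adds $\Oh(e^{-\gamma R})$. So Lemma \ref{lemosc} applies for every large $R$, and differences of neighboring values tend to zero.

Along a subsequence, at $s=0$, we conclude that $\alpha_j\to\alpha$ and $\beta_i\to\beta$ at every fixed distance from $w$. The constants satisfy $|\alpha|+|\beta|=1$.

\textit{Step 3: the constants vanish.} Let $s=0$. Regard the truncated sums $r^{-2}\mathcal X_{w+1/2}$ and $(rq)^{-1}\mathcal Y_w$ as functions of the variables $a_j/r$ and $B_i$, within $o(1)$ of their central values. Their first and second partial derivatives are $\Oh(e^{-\gamma d})$, where $d$ is the largest distance from $w$ of a variable of differentiation. This follows from three observations:
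\begin{itemize}
\item $rK'(a_j)$ and $r^2K''(a_j)$ are $\Oh(r^2)$.
\item All derivatives of $K$ at $B_{jk}\pm a_{jk}$ are $\Oh(qe^{-\gamma|j-k|})$, and $q\le r^2$.
\item In $\mathcal Y_w$, each bracket is odd in $a_{jk}=\Oh(r)$. So each of its derivatives in the scaled variables gains a factor $r$.
\end{itemize}

Each of the two sums is invariant under reflection of the indices about its base point, $w+\frac12$ or $w$. Its first variation at constant sequences therefore vanishes on perturbations that are odd about that point. Freezing $\tilde a$ and $\tilde B$ at the base point solves the corresponding equation exactly. By \eqref{smooth} and Taylor's formula, $(\tilde a,\tilde B)$ solves both normalized equations up to $\Oh(w^{-2})=o(\epsilon)$.

Subtract these from the exact equations and divide by $\epsilon$. By Step 2 and dominated convergence, $\boldsymbol J\,(\alpha,\beta)^{\mathsf T}\to0$. Since $\boldsymbol J^{-1}$ is bounded, $\alpha=\beta=0$. This is a contradiction.
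\end{proof}

\begin{proposition}\label{propzeros}
For $T\in[1/T_0,T_0]$ there are constants $C$ and $j_0$, depending only on $T_0$, such that
\[
\Big|\lambda_j-L\Lambda\Big(\frac nL,\frac jL\Big)\Big|\le\frac C{\min(j,n-j)},\qquad j_0\le j\le n-j_0.
\]
\end{proposition}

\begin{proof}
Call the difference $e_j$. Let $j_0\le j<k\le2n/3$. We have $\lambda_k-\lambda_j=B_{jk}+\frac12(a_k-a_j)$. By \eqref{Lam}, \eqref{deriv}, and Taylor's formula,
\begin{gather*}
\tilde B_i=L\Lambda\Big(x,\frac{i+1/2}L\Big)-L\Lambda\Big(x,\frac{i-1/2}L\Big)+\Oh(i^{-2}),\\
L\Lambda\Big(x,\frac jL\Big)+\frac{\tilde a_j}2=L\Lambda\Big(\frac nL,\frac jL\Big)+\Oh(1/j).
\end{gather*}
Proposition \ref{properr} now gives $|e_k-e_j|\le C/j$. Also, $e_{n-j}=-e_j$ by \eqref{Lam} and the relation $\lambda_{n-j}=L-\lambda_j$. Hence $e_k=\Oh(1/n)$ for $|k-n/2|\le1$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
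With $x=n/L=T/4\pi^2$, equations \eqref{param} say that $\Lambda(x,\omega x)=\mu T/2\pi$. By \eqref{Lam} and \eqref{edge}, $\Lambda(x,\cdot)$ has positive derivative and runs from $T\mu_c/2\pi$ to $1-T\mu_c/2\pi$. Together with Proposition \ref{propmap}, this proves the statements about $a$, $b$, and $\omega$.

The substitution $\mu\mapsto2\pi/T-\mu$ replaces $W$ by $n-W$ and $\omega$ by $1-\omega$, and it preserves $b$. So we may assume $k:=n\omega\le n/2$. We may also assume that $k$ is large, since otherwise \eqref{mainest} is trivial. We have $h=L\Lambda(x,k/L)$. Proposition \ref{propzeros} and \eqref{deriv} give
\[
\lambda_j-h=b(j-k)+\Oh\Big(\frac{1+(j-k)^2}k\Big),\qquad|j-k|\le\sqrt k.
\]
The corresponding terms of \eqref{TVbound}, with $m=k$, are at most $Ck^{-1}(1+(j-k)^2)e^{-\gamma|j-k|}$. By Proposition \ref{propgap}, the other terms total $\Oh(e^{-\gamma\sqrt k})$. This proves \eqref{mainest}.
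\end{proof}

\section{Consequences}\label{secC}
\subsection{The Phase Diagram}

\begin{proof}[Proof of Corollary \ref{corLLN}]
By \eqref{bern} and Proposition \ref{propgap}, the variance of $W$ is bounded for fixed $T$. So convergence in probability suffices. Theorem \ref{thmB} gives it in \eqref{region} and, by \eqref{quasi}, in all translates of that region. By \eqref{bern}, $W$ is stochastically increasing in $\mu$. Since $\omega$ is continuous, and constant on each remaining interval, the other drifts follow by comparison.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corHM}]
Here $x-\frac14=-\frac\sigma4(k/4n)^{2/3}$ and $y\sim k/4n$, so $(a,q)\to(0,0)$. By \eqref{smallq},
\[
(2+o(1))q=x-\tfrac14+(1+o(1))a^2/16,\qquad 2qa\sim y.
\]
Hence $a\sim2ty^{1/3}$ and $q\sim y^{2/3}/4t$, where $t=t(\sigma)$. Thus $b\to\infty$, and \eqref{mainest} gives $\Prob(W=k)\to1$. Since $\partial_a(\Phi-aX)=-aX_a\sim a^2/8$, we have $\Phi-aX\sim a^3/24$. Therefore $h/k=\Lambda/y=b+t^3/3+o(1)$, as claimed.
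\end{proof}

The boundary $\mu=\mu_c(T)$ provides an independent check. For fixed $T<\pi^2$ and $1\ll k\ll n$, \eqref{smallq} gives
\[
e^{-b}\sim\frac{kT^2}{16\pi^3n\sqrt{\pi^2-T}}.
\]
The right-hand side is the value of $Z_{k+1}Z_{k-1}/Z_k^2$ given by the leading terms of the fixed-$k$ formula in \cite[Theorem 1.2]{BL1}.

\subsection{The Free Energy with Flux}

\begin{proof}[Proof of Theorem \ref{thmYM}]
Apply Poisson summation to $\phi$ and the Cauchy-Binet formula to \eqref{hankel}. This gives
\[
\tau(z)=c_nL^{-n^2/2}e^{nz^2/2L}\sum_{p_1<\dots<p_n}\Delta(p)^2e^{-2\pi^2|p|^2/L+2\pi izP/L},\qquad P:=\sum_ip_i,
\]
with $p\in\Z^n$. Modulo common translations, the vectors $p$ label the representations $R$. Here $\Delta(p)=c_n\dim R$, $|p|^2=C_2(R)+n(n^2-1)/12+P^2/n$, and $P\equiv|R|+n(n-1)/2\pmod n$. Poisson summation over the translations yields
\begin{equation}\label{ZZ}
Z_w=c_nL^{-(n^2-1)/2}e^{-Lw^2/2n-T(n^2-1)/24}\mathcal Z_n(T,w).
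\end{equation}

The $U(n)$ partition function is obtained from $\mathcal Z_n(T,0)$ by multiplying each term by $\sum_{l\in\Z}e^{-T(l+|R|/n)^2/2}$. For fixed $T$ this factor lies between two positive constants. So $n^{-2}\log\mathcal Z_n(T,0)\to\mathcal F_0(T)$. By \eqref{product} and Proposition \ref{propgap}, $\log Z_w=F_w+\Oh(1)$. By Proposition \ref{propzeros}, and the bound $0<\lambda_j<L$ for $0<j<j_0$,
\[
\frac{F_0-F_w}{n^2}=\frac1{n^2}\sum_{0<j<w}\lambda_j\to2\pi\int_0^\omega\mu(T,\omega')\,d\omega'.
\]
With \eqref{ZZ}, this proves \eqref{YM}.

Put $\ell:=L/n=4\pi^2/T$. By \eqref{ZZ}, after adding constants depending only on $n$, the functions $F_w/n^2$ converge pointwise. Their limit differs from \eqref{YM} by an analytic function of $\ell$. By \eqref{CM} and Proposition \ref{propzeros},
\[
\partial_\ell^2\big(F_w/n^2\big)=\ddot F_w\to\sum_{m\ge1}mU'(mb),\qquad b=b(1/\ell,\omega/\ell),
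\]
locally uniformly in $\ell>0$. The right-hand side is real-analytic by Proposition \ref{propmap}. Hence so is the limit \eqref{YM}.
\end{proof}

\appendix
\section{Location of the Zeros}\label{appA}

\begin{proof}[Proof of Proposition \ref{propLY} for distinct $\xi_i$]
Define
\[
g_i(z):=e^{-z^2/2L-i\pi n\xi_i}f_{\xi_i}(z+i\pi n)=\sum_k(-1)^{nk}e^{-(z-L(k+\xi_i))^2/2L}.
\]
These functions are real on $\R$ and satisfy $g_i(z+L)=(-1)^ng_i(z)$. By \eqref{tau} and \eqref{quasi}, it suffices to show that $\Wr(g_1,\dots,g_n)$ has $n$ distinct real zeros per period.

We first claim that a nontrivial real combination of $m$ of the $g_i$ has at most $m$ real zeros per period, counted with multiplicity. Suppose it has more. Replace the denominator $2L$ in the exponents by $2(L-\varepsilon)$. Up to a constant factor this is the backward heat flow. Near a zero of order $d$, on the scale $\sqrt\varepsilon$, it produces the Hermite polynomial of degree $d$. So for small $\varepsilon$ there are at least $m+1$ sign changes per period. The sum restricted to $|k|\le N$ then has at least $2N(m+1)-\Oh(1)$ sign changes. But it is a Gaussian times a sum of $m(2N+1)$ real exponentials, so it has fewer than $m(2N+1)$ zeros. For large $N$ this is a contradiction.

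The number of zeros per period has the parity of $n$. A combination of $n-1$ of the $g_i$ therefore has at most $n-2$ zeros per period.

Next, all real zeros of the Wronskian are simple. Let $d_1<\dots<d_n$ be the orders of vanishing at a real point that occur in the span of the $g_i$. By the claim, $d_n\le n$. The Wronskian vanishes to order $\sum_i(d_i-i+1)$. If this order is at least two, then $d_{n-1}=n-1$ and $d_n=n$. So a two-dimensional subspace vanishes to order at least $n-1$. It contains a nontrivial combination of $g_1,\dots,g_{n-1}$, which is impossible.

It follows that the number of real zeros per period does not depend on $L$. Let $L\to\infty$ in
\[
\Wr(g_1,\dots,g_n)(L\eta)=\sum_{k\in\Z^n}(-1)^{n\sum k_i}\Delta(k+\xi)e^{-L\sum(\eta-k_i-\xi_i)^2/2}.
\]
Suppose $\eta\notin\xi_i+\Z'$ for every $i$. Then one term dominates, namely the one in which each $k_i+\xi_i$ is nearest to $\eta$. These points are ordered by a cyclic permutation, and $\Delta(k+\xi)$ has sign $(-1)^{(n-1)\sum k_i}$. So the term has sign $(-1)^{\sum k_i}$. As $\eta$ increases by one, this sign changes $n$ times.
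\end{proof}

\section{The Map \texorpdfstring{$(a,b)\mapsto(X,Y)$}{(a,b) to (X,Y)}}\label{appB}

\begin{proof}[Proof of Proposition \ref{propmap}]
With $\kappa_m:=K'(bm-a)$, the Jacobian is
\[
J:=X_aY_b-X_bY_a=\Big(\sum m\kappa_m\Big)^2-\sum\kappa_m\sum m^2\kappa_m=-\sum_{m<l}(l-m)^2\kappa_m\kappa_l.
\]
Fix $b$. The last expression is an even elliptic function of $a$ with periods $b$ and $2\pi i$. Its only possible pole is at the half-period $i\pi$. This pole has order at most three, because only one factor of each product is singular there. By evenness the order is at most two. Since $X$ has a double pole there, $J$ is an affine function of $X$.

The derivative $X_a$ vanishes only at $0$, $b/2$, and $b/2+i\pi$ modulo periods, so $X$ is monotone on $[0,b/2]$. It therefore suffices to check that $J>0$ at $a=0$ and $a=b/2$. At these points $\sum\kappa_m=0$. So $J=X_b^2$, and $bX_b=\sum(bm-a)K'(bm-a)<0$.

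For $0<a<b$ we have
\[
Y=\sum_{m\ge1}m\big[K(bm-a)-K(bm+a)\big]>0,\qquad X-Y=Y(b-a,b)>0.
\]
As $b\to0$, $X\to\infty$ uniformly in $a$. When $b$ is bounded below,
\[
Y\le C\min(a,e^{a-b}),\qquad X-Y\le C\min(b-a,e^{-a}).
\]
So the map from $\{0<a<b\}$ to $\{0<y<x\}$ is proper. It is a local diffeomorphism of a connected domain into a simply connected one, and hence a diffeomorphism. The same bounds give the compactness assertion.

On the compact set, $X$ is analytic in $(a,q)$ and even in $a$, and $Y$ is $aq$ times an analytic function. In particular $y\le Crq$. Freeze $r$ at the point under consideration and use the variables $(a/r,b)$. The first and second derivatives of $X$ are then $\Oh(r^2)$, and those of $Y$ are $\Oh(rq)$. So $\boldsymbol J$ is bounded.

By \eqref{smallq}, $J/q$ is analytic in $(a,q)$. It equals $-2K'(a)\sinh a$ at $q=0$, which is positive for $a>0$. Near $(0,0)$ it equals $(1+o(1))(a^2/4+4q)$. Hence $\det\boldsymbol J=J/(qr^2)\ge c$. The chain rule for the inverse map now gives \eqref{deriv}.
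\end{proof}

\end{document}
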